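\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[True deformations of $\fm_0$]{True deformations of the infinite dimensional filiform Lie algebra $\fm_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Filiform Lie algebra, cohomology, deformation, Massey product}
\subjclass[2020]{17B56, 17B65, 17B70}

\begin{abstract}
Let $\fm_0$ be the Lie algebra with basis $e_1,e_2,\ldots$ and brackets $[e_1,e_i]=e_{i+1}$, $i\geq 2$. We give a short, self-contained proof of the theorem of Fialowski and Wagemann on the unobstructed classes in $H^2(\fm_0,\fm_0)$. All negative weights are treated together, and weights $0$ and $1$ need no computer. The theorem has to be corrected: in weight $-2$ the unobstructed classes form a space of dimension two, not three, and in each weight $\leq -4$ a space of dimension one, not two.
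\end{abstract}
\maketitle

\section*{Introduction}

We work over a field $K$ of characteristic zero. Up to isomorphism, there are three $\N$-graded Lie algebras $\fg=\bigoplus_{i\geq1}\fg_i$ with one-dimensional components and $[\fg_1,\fg_i]=\fg_{i+1}$ for $i\geq2$. This is due to Fialowski \cite{Fia}; see also Shalev and Zelmanov \cite{SZ}. The first is $\fm_0$, with basis $e_i$, $i\geq1$, and non-zero brackets $[e_1,e_i]=e_{i+1}$, $i\geq2$. The second, $\fm_2$, has in addition $[e_2,e_j]=e_{j+2}$, $j\geq3$. The third is the positive part $L_1$ of the Witt algebra, with basis $v_i$, $i\geq1$, and $[v_i,v_j]=(j-i)v_{i+j}$.

The study of filiform Lie algebras as deformations of the finite dimensional quotients of $\fm_0$ goes back to Vergne \cite{Ver}, and Khakimdjanov \cite{Kh} gave a basis of the relevant cocycles. Fialowski and Wagemann \cite{FW} described $H^2(\fm_0,\fm_0)$ weight by weight and asked which classes give deformations. Millionshchikov computed the whole adjoint cohomology \cite{Mil1} and wrote down the quadratic equations for deformations of non-negative weight \cite{Mil2}.

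A cochain has \emph{weight} $l$ if it raises degrees by $l$. A class in the weight $l$ component $H^2_l(\fm_0,\fm_0)$ is \emph{unobstructed} if it contains the term $\omega_1$ of a formal bracket $[\,,\,]+t\omega_1+t^2\omega_2+\cdots$ which satisfies the Jacobi identity to all orders. Such a bracket is a \emph{true deformation}. As in \cite{FW}, true deformations are counted by their non-zero classes, up to scalars.

Section 1 puts cocycles in normal form, and section 2 gives one necessary and one sufficient condition for a class to be unobstructed. These are applied to negative weights in section 3 and to the other weights in section 4. The outcome is the following.

\begin{theo}\label{main}
In each weight $l\leq1$, the unobstructed classes in $H^2_l(\fm_0,\fm_0)$ span a finite dimensional space. They form
\begin{itemize}
\item a vector space of dimension one for $l\leq-4$,
\item a vector space of dimension two for $l=-3$ and $l=-2$,
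\item the zero space for $l=-1$,
\item a union of two distinct lines, spanning a plane, for $l=0$ and $l=1$.
\end{itemize}
The two true deformations of weight $0$ lead to $\fm_2$ and $L_1$. In each weight $l\geq2$ there are at least two true deformations.
\end{theo}

This is Theorem 1 of \cite{FW}, except for two numbers. The dimension is stated there to be three for $l=-2$ and two for $l\leq-4$, and \emph{these two assertions are false}. In weight $-m\leq-2$, the count in \cite[4.2--4.5]{FW} includes a free coefficient $a_{1,m}$, that is, the cochain $\eta$ with $\eta(e_1,e_m)=e_1$ which vanishes on the other pairs of basis vectors. But $\eta$ is not a cocycle, since $d\eta(e_1,e_m,e_j)=[e_1,e_j]\neq0$ for $j>m$. In weight $-3$ the number two is nevertheless right, because another class takes the place of $\eta$.

In \cite{FW} the negative weights take five separate case studies, and weight $1$ rests on a Gr\"obner basis computation. Here a shift of indices removes the weight from the equations. A three-line argument settles weight $-1$, one further equation bounds all lower weights, and one family of differential operators shows that the bounds are attained. In weights $0$ and $1$, a recursion shows that it is enough to find one ratio of two coefficients, which we do by hand.

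No earlier classification is used, but several ingredients are known. The normal form of section 1, the exceptional Massey squares of section 2 and the two algebras of section 4.1 appear in \cite{FW}, and the first of these goes back to \cite{Ver,Kh}. The use of the triples $(i,k,k+1)$ follows \cite{Mil2}. Weight $-1$ amounts to a theorem of Vergne \cite{Ver}, and weight $0$ to the classification recalled above. Weight $1$ amounts to the classification of graded Lie algebras of maximal class generated in degrees $1$ and $3$, which Barron, Kerner and Tvalavadze \cite{BKT} obtained through a study of successive central extensions. Lemma \ref{zero} is a slightly sharper form of their Theorem 3.9; for related polynomial arguments see \cite{MU}. We do not decide whether there are more than two true deformations in weights $l\geq2$.

\section{The space $H^2(\fm_0,\fm_0)$}

Fix a weight $l$ and put
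$$n=l+2,\qquad u_i=e_{i-l}\quad(i\geq n).$$
The $u_i$ span an abelian ideal $V$, and $[e_1,u_i]=u_{i+1}$. The differentials are
\begin{align*}
d\alpha(x,y)&=\alpha([x,y])-[x,\alpha(y)]+[y,\alpha(x)],\\
d\omega(x,y,z)&=\omega([x,y],z)+[\omega(x,y),z]+\mathrm{cycl.}
\end{align*}
By an \emph{array} we mean a skew-symmetric family of scalars $c=(c_{i,j})_{i,j\geq n}$ such that $c_{i,j}=0$ for $i+j<n$ and
\begin{equation}\label{pascal}
c_{i,j}=c_{i+1,j}+c_{i,j+1}.
\end{equation}
It defines a cochain $\omega_c$ of weight $l$ by $\omega_c(e_1,-)=0$ and $\omega_c(u_i,u_j)=c_{i,j}u_{i+j}$. For $n\geq1$, an example is the array $\eps$ with $\eps_{n,j}=-\eps_{j,n}=1$ for $j>n$ and all other entries zero.

\begin{prop}\label{normal}
The $\omega_c$ are cocycles, and every class in $H^2_l(\fm_0,\fm_0)$ contains one of them. If $l\neq-1$, it contains only one. If $l=-1$, then $\omega_\eps$ is a coboundary.
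\end{prop}

\begin{proof}
Given a cocycle $\omega$ of weight $l$, define $\alpha(e_1)=\alpha(e_2)=0$ and $\alpha(e_{j+1})=[e_1,\alpha(e_j)]+\omega(e_1,e_j)$ for $j\geq2$. After subtracting $d\alpha$, we have $\omega(e_1,-)=0$. For large $k$, the vectors $\omega(u_j,u_k)$ and $\omega(u_k,u_i)$ lie in $V$, so $0=d\omega(u_i,u_j,u_k)=[\omega(u_i,u_j),u_k]$. Hence $\omega(u_i,u_j)$ lies in $V$ and has the form $c_{i,j}u_{i+j}$. For cochains of this form, $d\omega$ vanishes on $V$, and $d\omega(e_1,u_i,u_j)=0$ is exactly \eqref{pascal}.

Let $\omega_c=d\alpha$ with $\alpha$ of weight $l\neq-1$. Then $\alpha(e_2)\in V$ by degree, and $d\alpha(e_1,e_j)=0$ gives $\alpha(e_{j+1})\in[\fm_0,\fm_0]\subset V$ for $j\geq2$. So $d\alpha$ vanishes on $V$, and $c=0$. For $l=-1$, we have $\omega_\eps=d\alpha$ with $\alpha(e_2)=-e_1$ and $\alpha(e_j)=0$ for $j\neq2$.
\end{proof}

An array is determined by its entries $p_i=c_{i,i+1}$. Indeed, $c_{i,i+r+1}=c_{i,i+r}-c_{i+1,i+r}$, and induction on $r\geq0$ gives
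\begin{equation}\label{binom}
c_{i,i+r}=\sum_{0\leq s<r/2}(-1)^s\binom{r-1-s}{s}\,p_{i+s}.
\end{equation}
The coefficients for $r\leq10$ are:
$$\begin{array}{c|rrrrrrrrrr}
r&1&2&3&4&5&6&7&8&9&10\\ \hline
p_i&1&1&1&1&1&1&1&1&1&1\\
p_{i+1}&&&-1&-2&-3&-4&-5&-6&-7&-8\\
p_{i+2}&&&&&1&3&6&10&15&21\\
p_{i+3}&&&&&&&-1&-4&-10&-20\\
p_{i+4}&&&&&&&&&1&5
\end{array}$$

\section{Massey products and deformations}

The Massey square $\omega_c(\omega_c(u_i,u_j),u_k)+\mathrm{cycl.}$ equals $M_{i,j,k}\,u_{i+j+k}$, where
$$M_{i,j,k}=c_{i,j}c_{i+j,k}+c_{j,k}c_{j+k,i}+c_{k,i}c_{k+i,j},$$
and terms with an index below $n$ are read as zero. The weight enters only through the range of the indices. We call $c$ \emph{admissible} if $M_{i,j,k}=0$ whenever none of $i+j$, $j+k$, $k+i$ equals $1$.

\begin{prop}\label{massey}
{\rm(a)} If the class of $\omega_c$ is unobstructed, then $c$ is admissible.

{\rm(b)} Let $\fg$ be a $\Z$-graded Lie algebra with a basis consisting of $e_1$ in degree $1$ and $u_i$ in degree $i$, $i\geq n$, such that $[e_1,u_i]=u_{i+1}$. Let $c_{i,j}$ be the coefficient of $u_{i+j}$ in $[u_i,u_j]$. Then $c$ is an array, and $\omega_c$ is the linear term of a polynomial deformation of $\fm_0$ which is isomorphic to $\fg$ for $t\neq0$.
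\end{prop}

\begin{proof}
(a) Conjugating a deformation by $\mathrm{id}+t\alpha$ changes $\omega_1$ by $\pm d\alpha$, so we may assume $\omega_1=\omega_c$. As $V$ is abelian, the $t^2$ term of the Jacobi identity gives
$$M_{i,j,k}\,u_{i+j+k}+\bigl([\omega_2(u_i,u_j),u_k]+\mathrm{cycl.}\bigr)=0.$$
Every bracket $[x,u_k]$ in $\fm_0$ is a multiple of $u_{k+1}$. So the second summand is a combination of $u_{i+1}$, $u_{j+1}$, $u_{k+1}$, and the claim follows.

(b) We have $[u_i,u_j]=c_{i,j}u_{i+j}+\gamma_{i,j}e_1$ for some scalars $\gamma_{i,j}$. Rescaling all $u_i$ by $t\neq0$ turns the relations of $\fg$ into
$$[e_1,u_i]_t=u_{i+1},\qquad [u_i,u_j]_t=t\,c_{i,j}u_{i+j}+t^2\gamma_{i,j}e_1.$$
The Jacobi identity holds for all $t\neq0$, hence identically in $t$. In particular the linear term is a cocycle, so $c$ is an array.
\end{proof}

For an admissible array and $i,k\geq\max(1,n)$, the equation $M_{i,k,k+1}=0$ reads
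\begin{equation*}
J(i,k):\qquad p_k\,c_{i,2k+1}=c_{i,k+1}\,c_{k,k+i+1}-c_{i,k}\,c_{k+1,k+i}.
\end{equation*}

\section{Deformations in negative weights}

\subsection{True deformations in weight $-1$}

\begin{lem}\label{vergne}
If $n\leq1$ and $c$ is admissible, then $p_k=0$ for all $k\geq2$.
\end{lem}

\begin{proof}
Otherwise take the least $k\geq2$ with $p_k\neq0$. By \eqref{binom}, $c_{1,k+1}=p_1$ and $c_{1,2k+1}=p_1\pm kp_k$. So $J(1,k)$ becomes $p_k(p_1\pm kp_k)=p_1p_k$, a contradiction.
\end{proof}

For $n=1$ this says that $c=p_1\eps$, which gives a coboundary. We have proved:

\begin{prop}\label{minusone}
The only unobstructed class of weight $-1$ is zero.
\end{prop}

\subsection{True deformations in weight $l\leq-2$}

Now $n\leq0$.

\begin{lem}\label{upper}
An admissible array is determined by $p_0$ and $p_1$. If $n\leq-2$, then $p_1=0$.
\end{lem}

\begin{proof}
By Lemma \ref{vergne} and \eqref{binom}, for $n\leq i\leq0$ and large $j$,
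\begin{equation}\label{poly}
c_{i,j}=\sum_{s=0}^{1-i}(-1)^s\binom{j-i-1-s}{s}\,p_{i+s}.
\end{equation}
In particular $c_{0,j}=p_0-(j-2)p_1$. For $i<0$ and large $j$, admissibility therefore gives
$$0=M_{i,0,j}=c_{i,j}\,(c_{i,0}-c_{0,j}+c_{0,i+j})=c_{i,j}\,(c_{i,0}-ip_1).$$
The binomial coefficients in \eqref{poly} are polynomials in $j$ of distinct degrees. So either $c_{i,j}\neq0$ for large $j$, or $p_k=0$ for all $k\geq i$, and then $c_{i,0}=p_1=0$. In both cases
\begin{equation}\label{eigen}
c_{i,0}=ip_1\qquad(n\leq i<0).
\end{equation}
By \eqref{binom}, $c_{i,0}-p_i$ is a combination of the $p_k$ with $i<k<0$. Hence \eqref{eigen} determines $p_{-1},\ldots,p_n$ in turn as multiples of $p_1$.

Let $n\leq-2$. Summing $c_{i,-1}-c_{i+1,-1}=c_{i,0}$ over $n\leq i\leq-2$ gives $c_{n,-1}=p_1\sum_{i=n}^{-2}i$. But $c_{n,-1}=0$, because $n-1<n$. So $p_1=0$.
\end{proof}

We now realize all the values of $(p_0,p_1)$ that this leaves. Let $\mathcal D$ be the Lie algebra of differential operators in $z$ with polynomial coefficients, and let $\partial=d/dz$. Form the semidirect product $\mathcal D\ltimes K[z,z^{-1}]$, with bracket
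$$[(S,f),(T,g)]=([S,T],Sg-Tf).$$
It is graded by $\deg(z^a\partial^b,0)=a-b$ and $\deg(0,z^{i-1})=i$. Take $\lambda,\mu\in K$, with $\lambda=0$ if $n\leq-2$, and put
$$T_{-r}=\mu\,\frac{(-\partial)^r}{r!}+\lambda z\,\frac{(-\partial)^{r+1}}{(r+1)!}\quad(r\geq0),\qquad T_1=\lambda z,\qquad T_i=0\quad(i\geq2).$$
Then $[z,T_i]=T_{i+1}$. Hence the independent homogeneous elements
$$e_1=(z,0),\qquad u_i=(T_i,z^{i-1})\quad(i\geq n)$$
satisfy $[e_1,u_i]=u_{i+1}$.

Their span $\fg$ is a subalgebra. Indeed, $u_1-\lambda e_1,u_2,u_3,\ldots$ span the ideal $(0,K[z])$ of the semidirect product, so only the brackets $[u_i,u_j]$ with $n\leq i<j\leq0$ need checking. For $n=0$ there are none. For $\lambda=0$ they vanish, because the $T_i$ commute and $T_{-r}z^{-s-1}=\mu\binom{r+s}{r}z^{-r-s-1}$ is symmetric in $r$ and $s$. For $n=-1$ we have
$$[T_{-1},T_0]=-\lambda T_{-1},\qquad T_{-1}z^{-1}-T_0z^{-2}=(\mu+\lambda)z^{-2}-(\mu+2\lambda)z^{-2},$$
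so $[u_{-1},u_0]=-\lambda u_{-1}$.

Finally, $[u_1,u_2]=\lambda u_3$ and $[u_0,u_2]=(\mu-\lambda)u_2$. The array of $\fg$ thus has $p_1=\lambda$ and $p_0=c_{0,2}=\mu-\lambda$. Together with Propositions \ref{normal} and \ref{massey} and Lemma \ref{upper}, this proves:

\begin{prop}\label{negative}
The unobstructed classes form a vector space with coordinates $p_0,p_1$ in weights $-2$ and $-3$, and with coordinate $p_0$ in each weight $l\leq-4$.
\end{prop}

For comparison, the $k$-family of \cite{FW} is the array with $p_{k+l}=1$ and all other $p_i$ zero. In weight $-2$ a basis consists of the $2$- and the $3$-family. In weight $-3$ it consists of the $3$-family and the difference of the $4$- and the $2$-family. In weight $-m\leq-4$ there is only the $m$-family.

\section{Deformations in zero and positive weights}

\subsection{Two true deformations in each weight $l\geq0$}

Now $n\geq2$. The array $\eps$ makes $V$ a Lie algebra, in which $u_n$ acts by $u_j\mapsto u_{n+j}$ on the abelian ideal spanned by the $u_j$, $j>n$. By \eqref{pascal}, $u_i\mapsto u_{i+1}$ is a derivation of it. Adjoining this derivation as $e_1$ gives a solvable Lie algebra to which Proposition \ref{massey}(b) applies. For $n=2$ it is $\fm_2$.

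Proposition \ref{massey}(b) also applies to the non-solvable subalgebra of $L_1$ with basis $e_1=v_1$ and $u_i=(i-2)!\,v_i$, $i\geq n$. For $n=2$ this is $L_1$ itself. Its array is
$$w_{i,j}=(j-i)\,\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.$$
The two arrays are independent, as $\eps_{n+1,n+2}=0\neq w_{n+1,n+2}$. Replacing $t$ by a multiple of $t$ rescales the linear term, so we obtain:

\begin{prop}\label{two}
In each weight $l\geq0$, the multiples of $\omega_\eps$ and of $\omega_w$ give two distinct lines of unobstructed classes.
\end{prop}

\subsection{Reduction to the first coefficients}

\begin{lem}\label{zero}
An admissible array with $p_n=\cdots=p_{2n-1}=0$ is zero.
\end{lem}

\begin{proof}
Otherwise take the least $k\geq2n$ with $p_k\neq0$. By \eqref{binom}, $c_{i,j}=0$ for $i+j\leq2k$. For $n\leq i<2n$, the right side of $J(i,k)$ therefore vanishes, so $c_{i,2k+1}=0$. Put $N=2k+2n$. By \eqref{pascal} and induction on $j$, we get $c_{i,j}=0$ whenever $j\geq2k+1$ and $i+j\leq N$.

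Consider $g(i)=(-1)^ic_{i,N-i}$ on the $2k+1$ integers $n\leq i\leq N-n$. It vanishes at the first $n$ of them and, by skew-symmetry, at the last $n$. By \eqref{pascal}, its $r$-th forward difference is $(-1)^{i+r}c_{i,N-r-i}$, which is zero for $r=2n$. So $g$ is a polynomial of degree less than $2n$ with $2n$ zeros, and $g=0$. But its $(2n-1)$-th difference at $i=k$ is $\pm p_k\neq0$.
\end{proof}

\begin{lem}\label{rigid}
Let $n=2$ or $n=3$. If an admissible array has the same $p_n$ and $p_{n+1}$ as a non-zero multiple of $\eps$ or of $w$, then it equals that multiple.
\end{lem}

\begin{proof}
After scaling, suppose that $c$ has the same $p_n,\ldots,p_k$ as $\eps$ or as $w$, for some $k>n$. By \eqref{binom},
$$c_{k+1,k+n}=p_{k+1},\qquad c_{k,k+n+1}=p_k-(n-1)p_{k+1},$$
while $c_{n,k}$, $c_{n,k+1}$ and, for a suitable sign, $c_{n,2k+1}\mp(k-1)^{n-2}p_{k+1}$ involve only $p_n,\ldots,p_k$. So $J(n,k)$ is a linear equation for $p_{k+1}$, the same for both arrays, with leading coefficient
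$$c_{n,k}+(n-1)\,c_{n,k+1}\pm(k-1)^{n-2}p_k.$$
It suffices to see that this is not zero. For $\eps$ it equals $n$. For $w$, the rational number $w_{i,j}/(j-i)$ is positive and decreases with $i$, so $w_{n,k+1}\geq(k+1-n)p_k$. Since $(n-1)(k+1-n)\geq(k-1)^{n-2}$, the coefficient is at least $w_{n,k}>0$.
\end{proof}

Let $c$ be admissible, with $n=2$ or $n=3$. By the table, $J(n,n+1)$ reads
$$3p_3^2=p_4(2p_2+p_3)\quad(n=2),\qquad 4p_4^2=3p_5(p_3+p_4)\quad(n=3).$$
If $p_{n+2}=0$, then $p_{n+1}=0$. In that case $c=p_n\eps$, by Lemma \ref{zero} if $p_n=0$ and by Lemma \ref{rigid} if $p_n\neq0$. In the remaining case we scale $c$ so that $p_{n+2}=1$, and write
$$(p_n,p_{n+1},\ldots,p_{n+5})=(A,B,1,D,E,F).$$
We shall show that $c$ is then a multiple of $w$, for which
$$(p_2,p_3,p_4,p_5)=\left(\tfrac16,\tfrac1{60},\tfrac1{420},\tfrac1{2520}\right).$$

\subsection{True deformations in weight $0$}

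For $n=2$, the equations $J(2,3)$, $J(2,4)$, $J(3,4)$ are
$$2A=3B^2-B,\qquad D(2A-B-1)=4B-6,\qquad 3D(B+1)=4.$$
Eliminating $A$ and $D$ gives $4(3B^2-2B-1)=3(B+1)(4B-6)$. Hence $B=7$ and $A=70$, and $c=420\,w$ by Lemma \ref{rigid}.

\subsection{True deformations in weight $1$}

For $n=3$ we use six equations:
$$\begin{array}{lrcl}
J(3,4):&3A&=&4B^2-3B,\\
J(3,5):&D(3A-2B-4)&=&5(B-2),\\
J(4,5):&E(2B+1)&=&D(4B+6)-5,\\
J(3,6):&E(3A-5B+5D)&=&D(6B-21+20D),\\
J(4,6):&F(2B-1-D)&=&E(4B-3-10D)+3D(5D-2),\\
J(5,6):&F(5+4D)&=&5E(1+2D)-6D^2.
\end{array}$$
Each is read off from the table. For instance, $J(3,6)$ says that
$$D(A-8B+21-20D+5E)=(A-2B)(D-2E)-(A-B)E.$$
Put $Q=4B^2-5B-4$. The first three equations give
\begin{equation}\label{DE}
DQ=5(B-2),\qquad E(2B+1)Q=5(3B-8).
\end{equation}
Multiply $J(3,6)$ by $(2B+1)Q^2/5$, and use \eqref{DE} and $3A-5B=4B(B-2)$:
$$(B-2)(3B-8)(4BQ+25)=(B-2)(2B+1)\bigl((6B-21)Q+100(B-2)\bigr).$$
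The difference of the two sides is
$$(B-2)\bigl((4B+21)Q-25B(8B-15)\bigr)=2(B-2)(B-6)(8B^2-20B+7).$$

If $B=2$, then \eqref{DE} gives $D=0$ and $E=-1$. The last two equations become $3F=-5$ and $5F=-5$, which is impossible.

If $8B^2-20B+7=0$, then $\rho=4B-5$ satisfies $\rho^2=11$, and $Q=5(\rho-1)/4$. From \eqref{DE} we get $D=(4-\rho)/5$ and $E=(7-3\rho)/5$. Then $J(4,6)$ becomes $(1+\rho)F=6(\rho-4)$, so $F=9-3\rho$. Now $J(5,6)$ says that $5(501-159\rho)=623-217\rho$, which is impossible because $\rho$ is irrational.

Hence $B=6$ and $A=42$, and $c=2520\,w$ by Lemma \ref{rigid}. In view of Propositions \ref{normal}, \ref{massey} and \ref{two}, we have proved:

\begin{prop}\label{zeroone}
In weights $0$ and $1$, the unobstructed classes are exactly those of the multiples of $\omega_\eps$ and of $\omega_w$. In weight $0$, these two cocycles deform $\fm_0$ to $\fm_2$ and to $L_1$ respectively.
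\end{prop}

Propositions \ref{minusone}--\ref{zeroone} together give Theorem \ref{main}.

\end{document}
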